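\documentclass{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{pro}[theorem]{Proposition}
\newtheorem*{thm1}{Theorem 1}
\newtheorem*{thm2}{Theorem 2}
\newtheorem*{thm3}{Theorem 3}

\theoremstyle{definition}
\newtheorem{rem}[theorem]{Remark}
\newtheorem{block}[theorem]{}

\theoremstyle{remark}
\newtheorem*{notation}{Notation}

\numberwithin{equation}{section}
\renewcommand{\theenumi}{\roman{enumi}}

\newcommand{\lto}{\longrightarrow}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\DD}{\mathfrak{D}}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Nm}{Nm}

\begin{document}

\title[Spinor Prym-Tyurin Varieties]{Polarization Types of Spinor
Prym-Tyurin Varieties by Path Lifting}
\author{Claude}
\date{Autonomous unpublished manuscript}

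\keywords{Prym varieties, Prym-Tyurin varieties, polarization type,
$n$-gonal construction}
\subjclass[2020]{Primary 14H40; Secondary 14H30, 14K02}

\begin{abstract}
The $n$-gonal construction attaches to a tower of curves $C\to C'\to Y$ of
degrees $2$ and $n$ a Prym-Tyurin variety $P(X,\delta)$ isogenous to the Prym
variety $P(C,C')$. For $n=3$ and simple ramification, Kanev and Lange found its
polarization type and showed that it is dual to $P(C,C')$ when $Y\cong\PP^1$.
We give a short proof, which consists in lifting to $X$ the paths that join
ramification points of $C\to C'$. The argument works for every $n$. It gives
the polarization type over a base of any genus, and it settles the cases of
their duality conjecture that Kanev and Lange left open.
\end{abstract}

\maketitle

\section*{Introduction}

A homomorphism from the fundamental group of a punctured curve to a Weyl group
determines one covering of the curve for each orbit of weights. Kanev \cite{K}
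singled out an Abelian subvariety in the Jacobian of each of these coverings,
its \emph{Prym-Tyurin variety}. Different nonzero weights give isogenous
varieties, and the problem is to compare the polarizations that they inherit
from the Jacobians.

Over $\PP^1$ the classical instances are the trigonal construction of Recillas
\cite{Re}, the tetragonal construction of Donagi \cite{D} and the bigonal
construction of Pantazis \cite{Pa}. The first two produce isomorphic varieties
and the third produces dual ones. Over a base of higher genus, Lange and Pauly
\cite{LP} obtained the type for certain weights by abelianization, and Pandey
\cite{Pn} computed the pull-back of the polarization under the isogeny between
two weights. The work closest to this note is that of Kanev and Lange
\cite{KL} on the vector and spinor weights of $W(B_n)$, which we now recall.

Fix a covering $p:C\overset{\pi}{\lto}C'\overset{g}{\lto}Y$ of smooth complex
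projective curves, where $\deg\pi=2$, $\deg g=n$ and $Y$ is irreducible. Write
$\iota$ for the involution of $C$ over $C'$. The $n$-gonal construction
\cite{D} forms the curve
\[
Z=\{(x,y)\in C^{(n)}\times Y \mid \pi_*x=g^*y\}
\]
and its normalization $X$, which is a covering $f:X\to Y$ of degree $2^n$.
Kanev's correspondence, written out in \eqref{eD} below, defines an
endomorphism $\delta$ of $JX$. The two varieties to be compared are
\[
P'=P(C,C')=(\Ker\Nm_\pi)^0,\qquad P=P(X,\delta)=(1-\delta)(\Ker\Nm_f)^0 .
\]
Let $E_{P'}$ and $E_P$ be the Riemann forms induced on them by $\Theta_{JC}$
and $\Theta_{JX}$.

\begin{thm1}[Kanev--Lange]
Suppose $Y\cong\PP^1$, and let $E_{P'}$ have type $(d_1,\ldots,d_r)$. Then the
dual polarized variety $(\hat P',\hat E_{P'})$ admits a canonical isogeny
$\mu:\hat P'\to P$, and
\[
\mu^*E_P=\frac{2^{n-1}}{d_1d_r}\,\hat E_{P'}.
\]
\end{thm1}

The covering $p$ is \emph{simply ramified of type $B_n$} if its branch locus is
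a union $\DD_s\sqcup\DD_\ell$ of the following kind. Over a point of $\DD_s$
the map $g$ is \'etale and $\pi$ has exactly one ramification point. Over a
point of $\DD_\ell$ the map $\pi$ is \'etale and the fiber of $g$ has $n-1$
points. The main theorem of \cite{KL} reads as follows.

\begin{thm2}[Kanev--Lange]
Suppose that $C$ is irreducible, that $p$ is simply ramified of type $B_3$, and
that $\pi$ and $g$ are both ramified. Then $E_{P'}$ and $E_P$ have the
respective types
\[
(\underbrace{1,\ldots,1}_{\frac12|\DD_s|-1},
\underbrace{2,\ldots,2}_{\frac12|\DD_\ell|+3g(Y)-2})
\qquad\text{and}\qquad
(\underbrace{2,\ldots,2}_{\frac12|\DD_\ell|+2g(Y)-2},
\underbrace{4,\ldots,4}_{\frac12|\DD_s|-1},
\underbrace{8,\ldots,8}_{g(Y)}).
\]
When $Y\cong\PP^1$, the varieties $P$ and $P'$ are dual to each other.
\end{thm2}

Lange and Ortega \cite{LO} later treated the case of two branch points over
$\PP^1$ by a computation of cohomology classes. The only proof of the full
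statement that we know is the one in \cite{KL}. It starts from the isogeny
theorem of \cite{K} and a determination of the monodromy group. It then
introduces two auxiliary double coverings $X\to X'$ and $\tilde Y\to Y$, and
identifies $P$ with the complement of $P(\tilde Y,Y)$ in $P(X,X')$ by a
dimension count special to $n=3$. The type comes from the theory of
complementary subvarieties, and the duality from a comparison of types in three
separate cases.

We replace all these steps by one observation. Let $\gamma$ be a path in $C$
between fixed points of $\iota$, and complete it to a path
$\{\gamma,\gamma_2,\ldots,\gamma_n\}$ in $X$. Then
$\{\iota\gamma,\gamma_2,\ldots,\gamma_n\}$ is a path in $X$ \emph{with the same
ends}. The difference of the two is a cycle on $X$ whose image in $C$ is
$\gamma-\iota\gamma$. This determines the image of $H_1(X,\ZZ)$ in
$H_1(C,\ZZ)$, and hence the lattice of $P$. The value of $n$ plays no role, and
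the only hypothesis needed is the following.
\begin{itemize}
\item[(R)] $C$ is irreducible, $\pi$ has $2m>0$ ramification points, and each
fiber of $p$ through one of them consists of $2n-1$ points.
\end{itemize}
We therefore obtain Theorem~2 as the case $n=3$ of a more general statement.

\begin{thm3}
Assume {\rm(R)}. Then $E_{P'}$ has type $(1,\ldots,1,2,\ldots,2)$, with $m-1$
entries $1$ and $g(C')$ entries $2$, and $E_P$ has type
\begin{align*}
&(\underbrace{2^{n-2},\ldots,2^{n-2}}_{g(C')-g(Y)},
\underbrace{2^{n-1},\ldots,2^{n-1}}_{m-1},
\underbrace{2^{n},\ldots,2^{n}}_{g(Y)})&&\text{if $n$ is odd,}\\
&(\underbrace{2^{n-2},\ldots,2^{n-2}}_{g(C')-k},
\underbrace{2^{n-1},\ldots,2^{n-1}}_{m-1+k})&&\text{if $n$ is even,}
\end{align*}
where $k$ is the rank of $g_*:H_1(C',\ZZ/2)\to H_1(Y,\ZZ/2)$. When
$Y\cong\PP^1$, the isogeny $\mu:\hat P'\to P$ is an isomorphism.
\end{thm3}

Kanev and Lange conjectured that $\mu$ is an isomorphism for every simply
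ramified covering of $\PP^1$ of type $B_n$ with $C$ irreducible. They proved
this for $n\le3$ and for \'etale $\pi$ \cite[Sections 4 and 5]{KL}. Theorem~3
covers all the remaining cases, for which we have found no proof in the
literature.

Section~\ref{s1} expresses the lattice of $P$ through the image of $H_1(X,\ZZ)$
in $H_1(C,\ZZ)$ and proves Theorem~1. Its ideas come from \cite{K} and
\cite{KL}, although we prove all that we use. In particular, the incidence
correspondence and its identities appear there, as does the criterion that
$\mu$ is an isomorphism exactly when $H_1(X,\ZZ)$ maps onto $H_1(P',\ZZ)$
\cite[Proposition 4.2]{KL}. Section~\ref{s2} computes the image by lifting
paths; this is the new step. Section~\ref{s3} reads off the polarization types.

\begin{notation}
For a smooth projective curve $T$ we write $H_1(T)=H_1(T,\ZZ)$ and
$JT=H_1(T,\RR)/H_1(T)$. The Riemann form of $\Theta_{JT}$ is denoted by
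$\langle\;,\,\rangle$. Up to sign it is the intersection form, so it is
unimodular. A homomorphism of Jacobians and its action on homology get the same
name, and we write $f_*$ for $\Nm_f$. If $\Lambda$ is a lattice of rank $2r$
with a nondegenerate integral alternating form, then
$\Lambda^*\subset\Lambda\otimes\RR$ is the dual lattice. The type
$(d_1,\ldots,d_r)$ of the form is determined by $d_i\mid d_{i+1}$ and
$\Lambda^*/\Lambda\cong\bigoplus_i(\ZZ/d_i)^2$.
\end{notation}

\section{The lattice of the Prym-Tyurin variety}\label{s1}

\begin{block}\label{b1}
In this section the ramification of $p$ is arbitrary, and $C$, $C'$ and $X$ may
be reducible. Let $U\subset Y$ be the complement of the branch locus of $p$.
For $y\in U$ the fiber $p^{-1}(y)$ consists of $n$ pairs $\{c,\iota c\}$, and a
point $x\in f^{-1}(y)$ is a set containing one point of each pair. If the pairs
are labelled $\pm\epsilon_1,\ldots,\pm\epsilon_n$, then $x$ corresponds to a
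spinor weight $\frac12(\pm\epsilon_1\pm\cdots\pm\epsilon_n)$. In these terms
the correspondence that defines $\delta$ is
\begin{equation}\label{eD}
D(x)=\sum_{x'\in f^{-1}(y),\ x'\ne x}\bigl(n-1-|x\cap x'|\bigr)\,x'
\end{equation}
(cf.\ \cite[Section 2]{KL}). The incidence correspondence and its transpose,
\[
x\longmapsto\sum_{c\in x}c,\qquad c\longmapsto\sum_{x\ni c}x,
\]
induce homomorphisms $s:JX\to JC$ and $t:JC\to JX$. On homology, $s$ sends a
cycle on $X$ to the sum of the paths that its $n$ points trace on $C$. The
projection formula, applied to the two projections of the normalized incidence
curve, gives
\begin{equation}\label{eadj}
\langle tv,\xi\rangle=\langle v,s\xi\rangle
\qquad\text{for } v\in H_1(C,\RR),\ \xi\in H_1(X,\RR).
\end{equation}
Let $V$ be the kernel of $\pi_*$ on $H_1(C,\RR)$, which is also the
$(-1)$-eigenspace of $\iota$, and let $\Lambda=V\cap H_1(C)$. Thus
$P'=V/\Lambda$.
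\end{block}

\begin{lem}\label{lid}
The homomorphisms $s$ and $t$ satisfy
\begin{enumerate}
\item $\pi_*s=g^*f_*$,
\item $f_*t=2^{n-1}g_*\pi_*$,
\item $st(1-\iota)=2^{n-1}(1-\iota)$,
\item $ts=1-\delta+(n-1)f^*f_*$.
\end{enumerate}
\end{lem}

\begin{proof}
It suffices to compare the correspondences on the fibers over $U$. Identity (i)
is the definition of $Z$, and (ii) holds because $c$ lies in $2^{n-1}$ of the
sets $x$. For (iii), match each set containing $c$ with the set obtained from
it by replacing $c$ with $\iota c$. Each of the $2^{n-1}$ matched pairs
contributes $c-\iota c$ to $st(c-\iota c)$. In (iv) both sides send $x$ to
$\sum_{x'}|x\cap x'|\,x'$.
\end{proof}

\begin{pro}\label{plat}
The map $t$ induces an isomorphism $V/N\to P$, where
\[
N=\{v\in V\mid \langle v,sH_1(X)\rangle\subset\ZZ\}.
\]
Under this isomorphism $E_P$ becomes $2^{n-1}\langle\;,\,\rangle$.
\end{pro}

\begin{proof}
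Let $A$ be the kernel of $f_*$ on $H_1(X,\RR)$. Parts (i)--(iii) of
Lemma~\ref{lid} give $s(A)\subset V$, $t(V)\subset A$, and $st=2^{n-1}$ on $V$.
Hence $t$ is injective on $V$ and $s(A)=V$. By (iv), the tangent space of $P$
is $(1-\delta)A=ts(A)=t(V)$.

Since $H_1(X)$ is unimodular, $tv$ belongs to $H_1(X)$ if and only if
$\langle tv,H_1(X)\rangle\subset\ZZ$. For $v\in V$ this means $v\in N$, by
\eqref{eadj}. Finally,
$\langle tv,tw\rangle=\langle v,stw\rangle=2^{n-1}\langle v,w\rangle$ for
$v,w\in V$.
\end{proof}

\begin{proof}[Proof of Theorem 1]
The dual of $P'$ is $V/\Lambda^*$, and the dual polarization is by definition
$\hat E_{P'}=d_1d_r\langle\;,\,\rangle$ (see \cite[Section 14.4]{BL}). As
$H_1(Y)=0$, Lemma~\ref{lid}(i) gives $sH_1(X)\subset\Lambda$, so
$\Lambda^*\subset N$. Therefore $t$ induces an isogeny
\begin{equation}\label{emu}
\mu:\hat P'=V/\Lambda^*\lto V/N\cong P,
\end{equation}
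and $\mu^*E_P=2^{n-1}\langle\;,\,\rangle=\frac{2^{n-1}}{d_1d_r}\hat E_{P'}$.
\end{proof}

By \eqref{eadj}, the composition of $\mu$ with $P\subset JX$ is the dual of
$s:JX\to P'$. So $\mu$ is, up to sign, the isogeny defined in \cite{KL}.

\section{Lifting paths}\label{s2}

From now on we assume (R).

\begin{block}\label{bmodel}
We recall the classical picture of a ramified double covering
\cite[Chapter V]{Fay}. There is a disc $\Delta\subset C'$ that contains the
branch points of $\pi$ and over whose complement $\pi$ is trivial. This is
clear if $g(C')=0$. Otherwise, cut $C'$ into a polygon along $2g(C')$ loops
that avoid the branch points. Sliding a loop across a branch point changes the
monodromy of $\pi$ along that loop only, so all these monodromies can be made
trivial. Then take for $\Delta$ the slightly shrunken polygon.

It follows that $C$ is the connected sum of three surfaces: the double covering
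of a sphere branched at $2m$ points, and two copies of $C'$ exchanged by
$\iota$. With $L=H_1(C')$ we get an orthogonal decomposition
\begin{equation}\label{edec}
H_1(C)=H\oplus L\oplus L,\qquad \iota(h,a,b)=(-h,b,a),\qquad
\pi_*(h,a,b)=a+b.
\end{equation}
Here $H$ is unimodular of rank $2m-2$. It is generated by the usual
hyperelliptic cycles, which lie over arcs in $\Delta$ joining two branch
points. In particular
\begin{equation}\label{eLam}
\Lambda=\{(h,a,-a)\mid h\in H,\ a\in L\}.
\end{equation}
Consequently \emph{$\Lambda$ is generated by the cycles $\gamma-\iota\gamma$,
where $\gamma$ is a path in $C$ whose ends are fixed by $\iota$}. Indeed, the
generators of $H$ have this form, and for $(0,a,-a)$ we take a loop $\gamma$ of
class $(0,a,0)$ based at a fixed point.
\end{block}

\begin{block}\label{btwin}
Let $\gamma$ be a path in $C$. After a homotopy with fixed ends we may assume
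that its interior lies over $U$. Choose a lift $\Gamma$ of $p\circ\gamma$ to
$X$ that contains $\gamma$ at one interior time, hence at all interior times.
If $\gamma(0)$ lies over $U$, we may prescribe $\Gamma(0)$ to be any
$x\ni\gamma(0)$. Replacing $\gamma$ by $\iota\gamma$ and keeping the other
$n-1$ points gives a second lift $\Gamma'$ of $p\circ\gamma$:
\[
\Gamma=\{\gamma,\gamma_2,\ldots,\gamma_n\},\qquad
\Gamma'=\{\iota\gamma,\gamma_2,\ldots,\gamma_n\}.
\]
All these paths extend continuously to the ends, because $f$ and $p$ are
finite.

\emph{At an end of $\gamma$ that is fixed by $\iota$, the paths $\Gamma$ and
$\Gamma'$ meet.} Their images in $Z$ clearly meet there, so we need only check
that $Z$ is smooth over the corresponding point of $Y$. By (R), over a small
disc around this point with coordinate $w$, the curve $C'$ consists of $n$
copies of the disc. The covering $\pi$ is $z^2=w$ over one copy and is trivial
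over the others. A point of $Z$ is thus a value of $z$ together with a choice
of $n-1$ sheets. So this part of $Z$ is a disjoint union of $2^{n-1}$ discs, as
required.
\end{block}

\begin{lem}\label{llift}
We have $\Lambda\subset sH_1(X)$ and $f_*H_1(X)=H_1(Y)$.
\end{lem}

\begin{proof}
If both ends of $\gamma$ are fixed by $\iota$, then $\Gamma-\Gamma'$ is a cycle
on $X$, and
\[
s(\Gamma-\Gamma')=\gamma-\iota\gamma
\]
because $\gamma_2,\ldots,\gamma_n$ cancel. By \S\ref{bmodel} these classes
generate $\Lambda$.

Now let $x\in f^{-1}(U)$ and $c\in x$. Let $\gamma$ run from $c$ to a fixed
point of $\iota$, and take $\Gamma(0)=x$. Going out along $\Gamma$ and back
along $\Gamma'$ leads from $x$ to the set in which $c$ is replaced by
$\iota c$, and this path projects to a null-homotopic loop in $Y$. Any two
points in the fiber of $x$ differ by a sequence of such replacements. Hence a
lift to $X$ of any loop in $U$ can be closed up without changing the class of
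its projection in $H_1(Y)$. Since loops in $U$ generate $H_1(Y)$, the map $f_*$
is surjective.
\end{proof}

\begin{pro}\label{pim}
$sH_1(X)=\{u\in H_1(C)\mid \pi_*u\in g^*H_1(Y)\}$.
\end{pro}

\begin{proof}
By Lemma~\ref{llift} the subgroup $sH_1(X)$ contains $\Lambda$, the kernel of
$\pi_*$ on $H_1(C)$. It is therefore the full preimage of its image under
$\pi_*$. By Lemmas~\ref{lid}(i) and~\ref{llift}, that image is
$g^*f_*H_1(X)=g^*H_1(Y)$.
\end{proof}

\begin{cor}\label{cdual}
If $Y\cong\PP^1$, then $\mu:\hat P'\to P$ is an isomorphism.
\end{cor}

\begin{proof}
Here $sH_1(X)=\Lambda$, so $N=\Lambda^*$ in \eqref{emu}.
\end{proof}

\section{Polarization types}\label{s3}

\begin{block}
We keep the hypothesis (R) and the decomposition \eqref{edec}. Put
\[
M=H_1(Y),\qquad L_0=\{a\in L\mid g_*a\in 2M\}.
\]
Then $[L:L_0]=2^k$, with $k$ as in Theorem~3. For a lattice $K$ with an
alternating form, $K(e)$ denotes the same lattice with the form multiplied by
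$e$.
\end{block}

\begin{pro}\label{psum}
The lattices of $P'$ and $P$, with their Riemann forms, are the orthogonal sums
\[
H\oplus L(2)\qquad\text{and}\qquad H(2^{n-1})\oplus L_0(2^{n-2}).
\]
\end{pro}

\begin{proof}
The first assertion is \eqref{eLam}. For the second, write the elements of $V$
as $v=(h,\frac a2,-\frac a2)$, with $h\in H\otimes\RR$ and $a\in L\otimes\RR$.
By Proposition~\ref{pim}, the group $sH_1(X)$ is generated by the elements
\[
(h',0,0),\qquad (0,a',-a'),\qquad (0,g^*\beta,0)
\qquad (h'\in H,\ a'\in L,\ \beta\in M).
\]
Pairing $v$ with them gives $\langle h,h'\rangle$, $\langle a,a'\rangle$ and
$\frac12\langle g_*a,\beta\rangle$. As $H$, $L$ and $M$ are unimodular, $v$
lies in $N$ if and only if $h\in H$ and $a\in L_0$. By Proposition~\ref{plat},
in these coordinates
\[
E_P(v_1,v_2)=2^{n-1}\langle h_1,h_2\rangle+2^{n-2}\langle a_1,a_2\rangle .
\qedhere
\]
\end{proof}

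\begin{lem}\label{ltype}
The group $L_0^*/L_0$ is isomorphic to $(\ZZ/4)^{2g(Y)}$ if $n$ is odd, and to
$(\ZZ/2)^{2k}$ if $n$ is even.
\end{lem}

\begin{proof}
Since $L$ is unimodular, $L_0^*/L_0$ has order $[L:L_0]^2=4^k$. By the
projection formula $L_0$ is the dual of $L+\frac12g^*M$, so
$L_0^*=L+\frac12g^*M$. We also have $g_*g^*=n$ on $M$.

Let $n$ be odd. Then $g_*$ is surjective modulo $2$, so $k=2g(Y)$. The map
\[
M/4M\lto L_0^*/L_0,\qquad \beta\longmapsto\tfrac12g^*\beta,
\]
is injective, because $\frac12g^*\beta\in L_0$ implies $\frac n2\beta\in2M$ and
hence $\beta\in4M$. Both groups have order $4^{2g(Y)}$, so it is an
isomorphism.

Let $n$ be even. Then $2L_0^*=2L+g^*M\subset L_0$, so $L_0^*/L_0$ is killed
by $2$.
\end{proof}

\begin{proof}[Proof of Theorem 3]
The lattices $H$ and $L$ are unimodular of ranks $2(m-1)$ and $2g(C')$. By
Lemma~\ref{ltype}, the lattice $L_0$ has type
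\[
(\underbrace{1,\ldots,1}_{g(C')-g(Y)},\underbrace{4,\ldots,4}_{g(Y)})
\quad\text{for odd $n$},\qquad
(\underbrace{1,\ldots,1}_{g(C')-k},\underbrace{2,\ldots,2}_{k})
\quad\text{for even $n$}.
\]
Proposition~\ref{psum} now gives the types of $E_{P'}$ and $E_P$. The last
assertion is Corollary~\ref{cdual}.
\end{proof}

\begin{proof}[Proof of Theorem 2]
Hypothesis (R) holds with $2m=|\DD_s|$, and the Hurwitz formula gives
$g(C')=\frac12|\DD_\ell|+3g(Y)-2$. Apply Theorem~3 with $n=3$.
\end{proof}

\begin{rem}
Under (R) the same computation identifies $P$ itself, over any base $Y$. The
kernel $N/\Lambda$ of $t:P'\to P$ consists of the points
$(0,\frac a2,-\frac a2)$ with $a\in L_0$. In $JC$ such a point equals
$(0,\frac a2,\frac a2)=\pi^*(\frac a2)$. Hence
\[
P(X,\delta)\cong P(C,C')\big/\,\pi^*\{\eta\in JC'\mid 2\eta=0,\ \Nm_g\eta=0\}.
\]
\end{rem}

\end{document}
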